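\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lap}{\mathscr{L}}
\newcommand{\eps}{\epsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Sharp almost sure well-posedness for cubic NLS]{Sharp almost sure local
well-posedness for the cubic nonlinear Schr\"odinger equation with higher order
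dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $(i\partial_t-\Lap)u=\pm|u|^2u$ on $\R^d$, $d\ge3$, where $\Lap$ has
order $\sigma\ge2$ and the datum is the unit-scale randomization of $f\in H^S$.
We prove that the problem is almost surely locally well-posed for every such $f$,
with a nonlinear part smoother than the datum, if and only if $S>1-\sigma/2$ and
$S\ge(1-\sigma)/3$. This range does not depend on the dimension. For the fourth
order equation it is $S>-1$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{eq:nls}
\begin{cases}
(i\partial_t-\Lap)u=\pm|u|^2u&\text{on }I\times\R^d,\\
u(0)=f^\omega,
\end{cases}
\end{equation}
where $\Lap$ is an operator of order $\sigma\ge2$ and $f^\omega$ is the
randomization \eqref{eq:rand} of a function $f\in H^S(\R^d)$. The aim is to find
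how small $S$ can be. We start with the answer for the fourth order equation.

\begin{theorem}\label{thm:special}
Let $d\ge3$ and $\Lap=\Delta^2+\mu\Delta$ with $\mu\in\R$. If $S>-1$, there is
$\kappa>0$ such that, for every $f\in H^S$, problem \eqref{eq:nls} almost surely has
a local solution
\[
u\in e^{-it\Lap}f^\omega+C(I;H^{S+\kappa}).
\]
It is the limit of the smooth solutions with frequency-truncated data. If $S<-1$,
there is $f\in H^S$ for which these smooth solutions almost surely diverge, even
as distributions.
\end{theorem}

The best previous result for this equation \cite{CFOU} requires $S>-\frac12$ for
$d\le6$, $S>\frac{d-8}4$ for $6<d\le12$, and $S>\frac{d-10}2$ for $d>12$.
Theorem \ref{thm:special} is a special case of Theorems \ref{thm:main} and
\ref{thm:sharp} below.

The scaling exponent of \eqref{eq:nls} is $S_{\rm crit}=\frac{d-\sigma}2$, and below it
one expects deterministic ill-posedness \cite{CCT}. Bourgain \cite{Bo1} and Burq
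and Tzvetkov \cite{BuT} showed that random data can overcome this obstruction. We
use the following standard randomization. Fix a real $\psi\in C_c^\infty(\R^d)$ with
$\sum_{k\in\Z^d}\psi(\xi-k)=1$, and let $Q_k$ be the Fourier multiplier with symbol
$\psi(\xi-k)$. Let $(g_k)_{k\in\Z^d}$ be i.i.d.\ complex random variables, not
identically zero, with mean zero and finite moments of all orders. Put
\begin{equation}\label{eq:rand}
f^\omega=\sum_{k\in\Z^d}g_k(\omega)Q_kf,\qquad
f_N^\omega=\sum_{|k|\le N}g_k(\omega)Q_kf .
\end{equation}
We write $u_N$ for the maximal solution in $C_tH^\infty_x$ with datum $f_N^\omega$.

For the Laplacian, the almost sure local theory with this randomization was
developed by B\'enyi, Oh, and Pocovnicu \cite{BOP1,BOP2}, by Dodson, L\"uhrmann, and
Mendelson \cite{DLM}, and by Shen, Soffer, and Wu \cite{SSW}. Dinh \cite{Di} treated
fourth order operators. For general $\Lap$ and $d>\sigma$, Casteras, F\"oldes, and
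Uraltsev \cite{CFU1} used directional norms to construct solutions in
$e^{-it\Lap}f^\omega+C(I;H^{S_{\rm crit}})$ when
\[
S>\frac{d-\sigma}2\max\Big\{\frac13,\frac{d+1-2\sigma}{d-1}\Big\}.
\]
They lowered the threshold for the Laplacian by higher order expansions
\cite{CFU2}. Together with Oliveira \cite{CFOU}, they extended that method to general
$\Lap$ and reached
\begin{equation}\label{eq:record}
S>\begin{cases}
\frac{2-\sigma}4&\text{if }d\le\frac{3\sigma}2,\\[2pt]
\frac{d+2}4-\frac{5\sigma}8&\text{if }\frac{3\sigma}2<d\le\frac{7\sigma}2-2,\\[2pt]
\frac{d+2}2-\frac{3\sigma}2&\text{if }d>\frac{7\sigma}2-2 .
\end{cases}
\end{equation}
In these works a finite expansion is subtracted and the remainder is placed at
the deterministic regularity $S_{\rm crit}$. The resulting thresholds grow linearly
with $d$.

We assume that $\Lap$ is a Fourier multiplier with a real $C^2$ symbol, also
written $\Lap$, such that for large $|\xi|$
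\begin{equation}\label{eq:symbol}
\begin{gathered}
|\partial^\alpha\Lap(\xi)|\lesssim|\xi|^{\sigma-|\alpha|}\quad\text{for }|\alpha|\le2,\\
|\nabla\Lap(\xi)|\gtrsim|\xi|^{\sigma-1},\qquad
|\det D^2\Lap(\xi)|\gtrsim|\xi|^{d(\sigma-2)} .
\end{gathered}
\end{equation}
This covers the operators of \cite{CFU1,CFOU}. The condition on the regularity is
\begin{equation}\label{eq:range}
S>1-\frac\sigma2\qquad\text{and}\qquad S\ge\frac{1-\sigma}3 .
\end{equation}
The first inequality is the binding one if $\sigma\le4$, and the second if
$\sigma>4$.

\begin{theorem}\label{thm:main}
Let $d\ge3$ and $\sigma\ge2$, and assume \eqref{eq:symbol} and \eqref{eq:range}.
There is $\kappa>0$ such that the following holds for every $f\in H^S(\R^d)$.
Almost surely there is $T>0$ such that all $u_N$ exist on $I=[-T,T]$ and
$u_N-e^{-it\Lap}f_N^\omega$ converges in $C(I;H^{S+\kappa})$. The limit
\[
u=\lim_{N\to\infty}u_N\in e^{-it\Lap}f^\omega+C(I;H^{S+\kappa})
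\]
solves \eqref{eq:nls}, with $|u|^2u=\lim|u_N|^2u_N$ in distributions. It is the only
solution in $e^{-it\Lap}f^\omega+Z^{S+\kappa}$, where $Z^{S+\kappa}$ is defined in
\eqref{eq:Z} and the equation is read as \eqref{eq:v}. The probability that a
given $T$ is not admissible is $O(T^p)$ for every $p<\infty$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $d\ge3$ and $\sigma\ge2$, and assume \eqref{eq:symbol}. If \eqref{eq:range} fails,
then so does the conclusion of Theorem \ref{thm:main}. More precisely, in each of
the following cases there is $f\in H^S$ such that, almost surely, the stated limit
holds along some sequences $N\to\infty$ and $t_N\downarrow0$.
\begin{enumerate}
\item[(i)] If $S<\frac{1-\sigma}3$, then $|\jb{u_N(t_N),\varphi}|\to\infty$ for a fixed
Schwartz function $\varphi$.
\item[(ii)] If $S\le1-\frac\sigma2$, then
$\|u_N(t_N)-e^{-it_N\Lap}f_N^\omega\|_{H^{S+\kappa}}\to\infty$ for every $\kappa>0$.
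\end{enumerate}
\end{theorem}

The range \eqref{eq:range} is strictly larger than \eqref{eq:record}, except for
$(d,\sigma)=(3,2)$, where the two agree. It consists of two conditions because two
interactions are critical. A wave packet of frequency $N$, unit width, and unit
$H^S$ norm has amplitude $N^{-S}$. It disperses in time $N^{2-\sigma}$, so its
self-interaction has relative size $N^{-2S+2-\sigma}$. Three such packets with
resonant frequencies overlap for a time $N^{1-\sigma}$ and leave behind a low
frequency wave of size $N^{-3S+1-\sigma}$. Each interaction involves only boundedly
many $g_k$, so randomization does not weaken it.

The proof of Theorem \ref{thm:main} has three steps.
\begin{description}
\item[Step 1] We introduce spaces $Y\subset Z\subset X$. The norms of $X$ and $Y$ are
the $\ell^2$ and $\ell^1$ sums of the same norm over unit frequency cubes. The norm
of $Z$ measures multiplication operators in a Schatten class, and it satisfies
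Khintchine's inequality. The first two Picard terms are polynomials in the $g_k$
whose coefficients are square summable in $Y$.
\item[Step 2] The remaining nonlinearity maps $Z\times Z\times X$ to $X$, and it is
smoothing on $Y$. Consequently, near an approximate solution that is small in
$Z$, the equation is stable in $Y$ with only a polynomial loss.
\item[Step 3] We add the random modes in rapidly growing blocks. Bounds on the
derivatives of the solution in the directions of the next block allow us to add
that block, by Taylor expansion and Khintchine's inequality. The block after it
is so small that Step 2 controls the derivatives in its directions. These bounds
survive the addition, which closes the induction.
\end{description}

\begin{remark}
For $\sigma>4$ the two theorems give a complete alternative between convergence
and divergence in distributions, endpoint included. For $2\le\sigma\le4$ and
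$\frac{1-\sigma}3\le S\le1-\frac\sigma2$ (the single value $S=-1$ when $\sigma=4$),
Theorem \ref{thm:sharp} excludes nonlinear smoothing. We do not decide whether
$u_N$ converges in $C(I;H^S)$ in that window. Note also that our remainder is
measured in $H^{S+\kappa}$, and not in $H^{S_{\rm crit}}$ as in \cite{CFU1}.
\end{remark}

\begin{remark}
Several ideas are borrowed. Lemma \ref{lem:bil} is a unit-scale form of the
bilinear estimate of \cite{Bo2}, and $\ell^1$ sums over unit cubes come from the
theory of modulation spaces \cite{WH}. The cubic Picard term is treated as part of
the data, as in \cite{BOP2}. Conditioning on low frequencies while adding high ones
is due to Bringmann \cite{Br} and to Deng, Nahmod, and Yue \cite{DNY1,DNY2}. Bounds
for random operators appear in \cite{Bo1,DNY2}. The examples in Theorem
\ref{thm:sharp} are related to the high-to-low transfer of \cite{BeT}, the lacunary
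data of \cite{OOPT}, and the wave packets of \cite{Se}.
\end{remark}

Section \ref{sec:gen} contains the bilinear estimate, and Section \ref{sec:lin} the
function spaces. Sections \ref{sec:prob} and \ref{sec:nonlin} give the
probabilistic and the nonlinear estimates. Theorem \ref{thm:main} is proved in
Section \ref{sec:lwp} and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

\subsection{Notation}
\begin{itemize}
\item $\hat f(\xi)=\int e^{-2\pi ix\cdot\xi}f(x)\,dx$. The \emph{spectrum} of a function
is the support of its spatial Fourier transform.
\item $P_E$ is the multiplier with symbol $1_E$. For $k\in\Z^d$ we put
$P_k=P_{k+[0,1)^d}$ and $P_{\le R}=\sum_{|k|\le R}P_k$. We use the norm
$\|f\|_{H^a}^2=\sum_k\jb k^{2a}\|P_kf\|_{L^2}^2$.
\item $I_0=[-1,1]$, and $L^r_{t,x}=L^r(I_0\times\R^d)$.
\item $\mathfrak S^q$ is the Schatten class of operators with singular values in
$\ell^q$.
\item In Sections \ref{sec:lin}--\ref{sec:lwp}, $S$ satisfies \eqref{eq:range}. We fix
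$\kappa>0$ with $4\kappa<\min\{1,\sigma-2+2S\}$, and also $4\kappa<|S|$ if $S<0$. We set
\[
\eps=\kappa/100,\qquad\eta=\eps/d,\qquad a_1=S-\kappa/4,\qquad a_2=S+\kappa .
\]
\item Implicit constants may depend on $d,\Lap,\psi,S,f$, and the law of $g_k$.
\end{itemize}

\section{Generalities}\label{sec:gen}

The only dispersive input of the paper is the next lemma. For $k,l\in\Z^d$ let
\[
\nu(k,l)=\jb{k-l}\,(\jb k+\jb l)^{\sigma-2}.
\]

\begin{lemma}\label{lem:bil}
If the spectra of $\phi,\phi'\in L^2$ lie within distance $O(1)$ of $k$ and $l$,
respectively, then
\[
\|e^{-it\Lap}\phi\cdot e^{-it\Lap}\phi'\|_{L^2_{t,x}}
\lesssim\nu(k,l)^{-1/2}\|\phi\|_{L^2}\|\phi'\|_{L^2}.
\]
\end{lemma}

It rests on the fact that distinct large frequencies travel at distinct
velocities.

\begin{lemma}\label{lem:vel}
If $|\xi|$ is large and $|\xi'|\le|\xi|$, then
$|\nabla\Lap(\xi)-\nabla\Lap(\xi')|\gtrsim|\xi-\xi'|\,|\xi|^{\sigma-2}$.
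\end{lemma}

\begin{proof}
Let $V=\{|y|>\rho\}$ and $U=(\nabla\Lap)^{-1}(V)$, with $\rho$ so large that
\eqref{eq:symbol} holds on $U$. The map $\nabla\Lap:U\to V$ is a proper local
diffeomorphism, hence a covering. Since $d\ge3$, the set $V$ is simply connected.
So each component of $U$ is mapped diffeomorphically onto $V$, and in particular is
unbounded. As $U$ contains the exterior of a ball, it has only one component. Let
$H:V\to U$ be the inverse. Cramer's rule and \eqref{eq:symbol} give
$|DH(y)|\lesssim|y|^{(2-\sigma)/(\sigma-1)}$.

Put $y=\nabla\Lap(\xi)$ and $y'=\nabla\Lap(\xi')$, so that $|y|\approx|\xi|^{\sigma-1}$.
If $|y-y'|\ge|y|/2$, the claim is clear. Otherwise the segment $[y,y']$ lies in
$\{|z|>|y|/2\}\subset V$, and
$|\xi-\xi'|=|H(y)-H(y')|\lesssim|y-y'|\,|\xi|^{2-\sigma}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bil}]
Multiply the product by a Schwartz function of $t$ that is at least $1$ on $I_0$
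and has compact Fourier support. By Plancherel and Cauchy--Schwarz, it suffices to
show, uniformly in $\tau$ and $\xi_0$, that
\[
\big|\{\xi:\ |\xi-k|+|\xi_0-\xi-l|\lesssim1,\ |\Phi(\xi)-\tau|\lesssim1\}\big|
\lesssim\nu(k,l)^{-1},
\]
where $\Phi(\xi)=\Lap(\xi)+\Lap(\xi_0-\xi)$. This is trivial if $N=\jb k+\jb l$ is
bounded. Otherwise $|\nabla\Phi|\gtrsim|2\xi-\xi_0|N^{\sigma-2}$ by Lemma \ref{lem:vel},
and $|D^2\Phi|\lesssim N^{\sigma-2}$.

For a small constant $c$, the part of the set where $|2\xi-\xi_0|\approx r$ is covered
by $O(1)$ balls of radius $c\min\{r,1\}$, on each of which a fixed directional
derivative of $\Phi$ is $\gtrsim rN^{\sigma-2}$. This part therefore has measure
$\lesssim\min\{r,1\}^{d-1}r^{-1}N^{2-\sigma}$. If $|k-l|$ is large, only
$r\approx|k-l|$ occurs. Otherwise $r\lesssim1$, and the sum over dyadic $r$ converges
because $d\ge3$.
\end{proof}

The following observation tells us how to group four waves into pairs.

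\begin{lemma}\label{lem:pair}
Let $\xi_1-\xi_2+\xi_3-\xi_4=0$, and let $D$ be the diameter of these four points in
some norm. For at least two of the three ways to split $\{1,2,3,4\}$ into two
pairs, both pairs consist of points at distance at least $D/4$.
\end{lemma}

\begin{proof}
Put $x=\xi_1-\xi_2$ and $y=\xi_1-\xi_4$. The distances in the three splittings are
$(|x|,|x|)$, $(|y|,|y|)$, and $(|y+x|,|y-x|)$. We may assume $|y|\ge|x|$, so that
$|y|\ge D/2$. Then either $|x|\ge D/4$, or both $|y\pm x|\ge D/4$.
\end{proof}

\section{Linear non-homogeneous estimates}\label{sec:lin}

For $b\in(\frac14,\frac12)$, chosen below, define
\[
\|u\|_{X^a}=\|e^{it\Lap}u\|_{H^b(I_0;H^a)},\qquad
\|u\|_{Y^a}=\sum_{k\in\Z^d}\|P_ku\|_{X^a}.
\]
The space $X^a$ is a Hilbert space contained in $L^4_tH^a_x$. If the spectrum of $u$
meets at most $n$ unit cubes, then $\|u\|_{Y^a}\le n^{1/2}\|u\|_{X^a}$.

For dyadic $N\ge128$, let $\mathcal Q_N$ be the partition of $[-N,N)^d$ into cubes of
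side $N/64$. A cube is \emph{outer} if its $\ell^\infty$ distance from the origin is at
least $N/4$. Two cubes are \emph{separated} if their closures are disjoint. For
$E,E'\in\mathcal Q_N$ put $\jb E_a=\min_{k\in E\cap\Z^d}\jb k^a$ and
\[
\nu(E,E')=\begin{cases}
N^{\sigma-1}&\text{if $E,E'$ are separated},\\
N^{\sigma-2}&\text{if they are not, and $E$ is outer},\\
0&\text{otherwise}.
\end{cases}
\]
Then $\nu(E,E')\lesssim\nu(k,l)$ for $k\in E$ and $l\in E'$. Let
$M_{E,E'}(u):X^0\to L^2_{t,x}$ be the operator $w\mapsto P_Eu\cdot P_{E'}w$. With
$q=(2d+4\sigma)/\eps$ we define
\begin{equation}\label{eq:Z}
\|u\|_{Z^a}^2=\|u\|_{X^a}^2+\sum_N\sum_{E,E'\in\mathcal Q_N}
N^{-4\eps}\,\nu(E,E')\,\jb E_a^2\,\|M_{E,E'}(u)\|_{\mathfrak S^q}^2 .
\end{equation}
Finally, for an interval $J\subset I_0$ let
\[
\cI_Jh(t)=\mp i\int_0^te^{-i(t-s)\Lap}1_J(s)h(s)\,ds .
\]

\begin{proposition}\label{prop:lin}
If $b$ is close enough to $\frac12$, there is $\vartheta>0$ such that, for all $a\in\R$:
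\begin{enumerate}
\item[(i)] $\|u\|_{X^a}\le\|u\|_{Z^a}\lesssim\|u\|_{Y^a}$;
\item[(ii)] $\|u+v\|_{Z^a}^2+\|u-v\|_{Z^a}^2\le2\|u\|_{Z^a}^2+2(q-1)\|v\|_{Z^a}^2$;
\item[(iii)] $\|1_Ju\|_{X^a}\lesssim\|u\|_{X^a}$, and
\[
\|\cI_Jh\|_{X^a}+\|\cI_Jh\|_{C(I_0;H^a)}\lesssim|J|^\vartheta
\sup_{\|w\|_{X^{-a}}\le1}\Big|\int_{I_0\times\R^d}h\bar w\Big| .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) If $b$ is replaced by any exponent above $\frac12$, then Fourier inversion in
time and Lemma \ref{lem:bil} bound $\|P_ku\,P_lw\|_{L^2_{t,x}}$ by
$C\nu(k,l)^{-1/2}\|P_ku\|_{X^0}\|P_lw\|_{X^0}$. If $b$ is replaced by $\frac14$, the same
bound holds without the factor $\nu^{-1/2}$, by Bernstein's inequality and
$H^{1/4}_t\subset L^4_t$. Interpolating, we can fix $b<\frac12$ so that
\[
\|P_ku\,P_lw\|_{L^2_{t,x}}\lesssim(\jb k+\jb l)^{\eps/2}\nu(k,l)^{-1/2}
\|P_ku\|_{X^0}\|P_lw\|_{X^0}.
\]
By the triangle inequality we may assume $u=P_ku$. Let $k\in E\in\mathcal Q_N$ and
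$\nu(E,E')\neq0$. The products $u\,P_lw$, $l\in\Z^d$, are almost orthogonal, so
\[
\|M_{E,E'}(u)\|_{\rm op}\lesssim N^{\eps/2}\nu(E,E')^{-1/2}\|u\|_{X^0}.
\]
The Kato--Seiler--Simon inequality \cite[Theorem 4.1]{Si} states that
$\|\alpha(t,x)\beta(D_t,D_x)\|_{\mathfrak S^4}\lesssim\|\alpha\|_{L^4}\|\beta\|_{L^4}$ on
$L^2(\R^{1+d})$. We apply it with $\alpha=1_{I_0}u$ and
$\beta=1_{E'}(\xi)\jb{2\pi\tau+\Lap(\xi)}^{-b}$. Since $b>\frac14$, this gives
$\|M_{E,E'}(u)\|_{\mathfrak S^4}\lesssim N^{d/4}\|u\|_{X^0}$. The inequality
$\|M\|_{\mathfrak S^q}\le\|M\|_{\rm op}^{1-4/q}\|M\|_{\mathfrak S^4}^{4/q}$ and the choice of
$q$ now yield
\[
\nu(E,E')^{1/2}\jb E_a\|M_{E,E'}(u)\|_{\mathfrak S^q}\lesssim N^\eps\|u\|_{X^a}.
\]
As $\#\mathcal Q_N=O(1)$, the sum in \eqref{eq:Z} converges.

(ii) This inequality holds in $\mathfrak S^q$ for $q\ge2$ \cite{BCL} and in Hilbert
spaces, and it passes to $\ell^2$ sums.

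(iii) Fix $b<b'<\frac12$. Multiplication by $1_J$ is uniformly bounded on $H^b(I_0)$,
and it maps $H^{b'}$ to $H^b$ with norm $O(|J|^{b'-b})$. Integration from $0$ to $t$
maps $H^{-b'}(I_0)$ to $H^{1-b'}(I_0)\subset H^b\cap C$. These standard facts
\cite[Section 2.6]{Tao} also hold for functions with values in a Hilbert space.
The claim follows by duality, with $\vartheta=b'-b$.
\end{proof}

We will work with pairs, consisting of a linear and a nonlinear part. Set
\[
\bX=X^{a_1}\times X^{a_2},\quad\bZ=Z^{a_1}\times Z^{a_2},\quad
\bY=Y^{a_1}\times Y^{a_2},\quad\bY^+=Y^{a_1+\eps}\times Y^{a_2+\eps}.
\]
We use the $\ell^2$ product norm on $\bX$ and $\bZ$, and the $\ell^1$ product norm on
$\bY$ and $\bY^+$. All four are regarded as real Banach spaces.

\section{Probabilistic estimates}\label{sec:prob}

Let $e_0=1,e_1,e_2,\dots$ be the real polynomials obtained by applying the
Gram--Schmidt process, for the law of $g_k$, to the monomials in
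$(\operatorname{Re}g_k,\operatorname{Im}g_k)$ listed by degree. Linearly dependent
monomials are discarded. For a finitely supported multi-index $\gamma$ on $\Z^d$ put
$\chi_\gamma=\prod_ke_{\gamma_k}(g_k)$. A polynomial $W$ in finitely many $g_k,\bar g_k$,
with values in a normed space $\mathcal E$, has a unique expansion
$W=\sum\chi_\gamma h_\gamma$. We set
\[
[W]_{\mathcal E}=\Big(\sum_\gamma\|h_\gamma\|_{\mathcal E}^2\Big)^{1/2}.
\]

Assume $f\ne0$. Let $c_k$ be the constant multiple of $\jb k^S\|Q_kf\|_{L^2}$ for which
$\sum c_k^2=1$. For $K\ge1$ put
\[
\cD(K)=\{k\in\Z^d:\ \jb k<K\ \text{ or }\ c_k>1/K\}.
\]
Thus $\cD(1)=\emptyset$ and $\#\cD(K)\lesssim K^d$. Modes of large amplitude are
included so that the endpoint $S=\frac{1-\sigma}3$ can be reached. For a finite set
$\cA\subset\Z^d$ let
\[
F_\cA=\sum_{k\in\cA}g_ke^{-it\Lap}Q_kf,\qquad G_\cA=\cI_{I_0}(|F_\cA|^2F_\cA),\qquad
\Xi(\cA)=(F_\cA,G_\cA).
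\]
We write $F_N$ and $G_N$ when $\cA=\{|k|\le N\}$.

\begin{proposition}\label{prop:data}
\textup{(i)} If $\cA\subset\cA'$ are finite and $\cA'\setminus\cA$ does not meet $\cD(K)$,
then
\[
[\Xi(\cA')-\Xi(\cA)]_{\bY^+}\lesssim K^{-\eta}.
\]
\textup{(ii)} Almost surely, $F_N$ converges in $C(I_0;H^S)$ and $G_N$ converges in
$C(I_0;H^{a_2})$.
\end{proposition}

We first record a multilinear Khintchine inequality.

\begin{lemma}\label{lem:khin}
Let $W_1,\dots,W_l$ be polynomials of degree at most $3$ with values in a normed
space $\mathcal E$. Let $\mathcal Z$ be $\bZ$ or a Hilbert space, and let
$D:\mathcal E^l\to\mathcal Z$ be a bounded $l$-linear map. For $2\le p<\infty$,
\[
\|D[W_1,\dots,W_l]\|_{L^p(\Omega;\mathcal Z)}\le C_{l,p}\,\|D\|\prod_{i=1}^l[W_i]_{\mathcal E},
\]
where $C_{l,p}$ does not depend on $\mathcal E$.
\end{lemma}

\begin{proof}
We first show that $[\mathcal B(W,W')]\lesssim_m\|\mathcal B\|\,[W]\,[W']$ for any bounded
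bilinear map $\mathcal B$ between normed spaces and any polynomials
$W=\sum\chi_\gamma h_\gamma$, $W'=\sum\chi_\gamma h'_\gamma$ of degree at most $m$.

The numbers $\mathbb E[\chi_\gamma\chi_{\gamma'}\chi_{\gamma''}]$ are bounded. They vanish
unless $\deg\chi_{\gamma''}\le2m$, the support of $\gamma''$ lies in the union of the
other two supports, and $\gamma=\gamma'$ outside the support of $\gamma''$. So we may
write $\gamma=\gamma_1+\beta$ and $\gamma'=\gamma_2+\beta$, where the supports of
$\gamma_1,\gamma_2$ have union $\operatorname{supp}\gamma''$ and $\beta$ is supported
elsewhere. Each $\gamma''$ corresponds to $O(1)$ pairs $(\gamma_1,\gamma_2)$, and
conversely. By Cauchy--Schwarz in $\beta$, the coefficient of $\chi_{\gamma''}$ in
$\mathcal B(W,W')$ has norm at most
$C\|\mathcal B\|\sum_{\gamma_1,\gamma_2}x(\gamma_1)x'(\gamma_2)$. Here
$x(\gamma_1)^2=\sum_\beta\|h_{\gamma_1+\beta}\|^2$, summed over $\beta$ with support disjoint
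from that of $\gamma_1$, and $x'$ is defined in the same way. Since
$\sum x(\gamma_1)^2\le2^m[W]^2$, the claim follows. Applying it repeatedly gives
$[D[W_1,\dots,W_l]]_{\mathcal Z}\lesssim\|D\|\prod[W_i]_{\mathcal E}$.

It remains to prove $\|W\|_{L^p(\Omega;\mathcal Z)}\lesssim_{m,p}[W]_{\mathcal Z}$ in degree
$m$. In a space satisfying the inequality of Proposition \ref{prop:lin}(ii),
martingale differences obey
$\|\sum d_k\|_{L^p}\lesssim_p(\sum\|d_k\|_{L^p}^2)^{1/2}$; see \cite{Pis} or
\cite[Theorem 4.1]{Pin}. Order the variables and write
$W=h_0+\sum_k\sum_{i\ge1}e_i(g_k)W_{k,i}$, where $W_{k,i}$ is a polynomial of degree at
most $m-1$ in the earlier variables. The martingale inequality and induction on
$m$ finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:data}]
For the linear part,
\[
[F_{\cA'}-F_\cA]_{Y^{a_1+\eps}}^2\lesssim\sum_{k\notin\cD(K)}\jb k^{2\eps-\kappa/2}c_k^2
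\le K^{-2\eps}.
\]
Also $F_N$ converges in $C(I_0;H^S)$ whenever $\sum|g_k|^2c_k^2<\infty$, which holds
almost surely. We turn to the cubic part and omit the modes with $c_k=0$.

\emph{One triple.} Write $z_k=e^{-it\Lap}Q_kf$. For $\bk=(k_1,k_2,k_3)$ put
\[
k_4=k_1-k_2+k_3,\qquad M=\max_{i\le4}\jb{k_i},\qquad
h_\bk=e^{it\Lap}\cI_{I_0}(z_{k_1}\bar z_{k_2}z_{k_3}).
\]
The spectrum of $h_\bk$ lies within $O(1)$ of $k_4$. If all $\jb{k_i}\ge M/2$, every pair
of the $k_i$ has $\nu\gtrsim M^{\sigma-2}$, and we put $\nu_\bk=M^{\sigma-2}$. Otherwise
Lemma \ref{lem:pair} gives two complementary pairs with $\nu\gtrsim M^{\sigma-1}$, and we
put $\nu_\bk=M^{\sigma-1}$.

Let the two pairs be $\{i,i'\}$ and $\{i'',4\}$. Testing against a free wave and using
Lemma \ref{lem:bil}, we get
\[
\|h_\bk(t')-h_\bk(t)\|_{L^2}\lesssim\nu_\bk^{-1/2}\|Q_{k_{i''}}f\|_{L^2}
\|z_{k_i}z_{k_{i'}}\|_{L^2([t,t']\times\R^d)}.
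\]
A second application of Lemma \ref{lem:bil} shows that there is an absolutely
continuous measure $\mu_\bk$ on $I_0$ with
\begin{equation}\label{eq:mu}
\|h_\bk(t')-h_\bk(t)\|_{H^{a_2+\eps}}^2\le\mu_\bk([t,t']),\qquad
\mu_\bk(I_0)\lesssim m_\bk^2\,c_{k_1}^2c_{k_2}^2c_{k_3}^2 ,
\end{equation}
where $m_\bk=\nu_\bk^{-1}\jb{k_4}^{a_2+\eps}\prod_{i\le3}\jb{k_i}^{-S}$. We claim that
\begin{equation}\label{eq:m}
m_\bk\lesssim\jb{k_4}^{-\eps}\ \text{ always},\qquad
m_\bk\lesssim M^{-\eps}\ \text{ if }k_2\in\{k_1,k_3\}.
\end{equation}
In the first case above, $m_\bk\lesssim M^{2\kappa-2S+2-\sigma}\le M^{-\eps}$. In the second
case with $S\ge0$, we have $m_\bk\lesssim M^{2\kappa-1}\le M^{-\eps}$. In the second case
with $S<0$, the condition $3|S|\le\sigma-1$ gives
\[
m_\bk\le\jb{k_4}^{-\eps}\prod_{i\le3}(\jb{k_i}/M)^{|S|}.
\]
This proves \eqref{eq:m}, since $k_2\in\{k_1,k_3\}$ implies $k_4\in\{k_1,k_3\}$.

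Because $b<\frac12$ and $h_\bk(0)=0$, the difference characterization of $H^b$ and
\eqref{eq:mu} give
\begin{equation}\label{eq:hY}
\|e^{-it\Lap}h_\bk\|_{Y^{a_2+\eps}}^2\lesssim\mu_\bk(I_0)
+\iint_{t<t'}\frac{\mu_\bk([t,t'])}{|t'-t|^{1+2b}}\,dt\,dt'\lesssim\mu_\bk(I_0).
\end{equation}

\emph{Summation.} Put $\pi_\bk=c_k^{-2}$ if a value $k$ is repeated in $\bk$, and
$\pi_\bk=1$ otherwise. The monomial $g_{k_1}\bar g_{k_2}g_{k_3}$ is a bounded combination
of $O(1)$ functions $\chi_\gamma$. The support of each such $\gamma$ consists of entries
of $\bk$ and contains every non-repeated entry. Hence, for fixed $\gamma$, the sum of
$\pi_\bk^{-1}$ over the contributing $\bk$ is $\lesssim1+\sum c_k^2\lesssim1$. By
Cauchy--Schwarz, for vectors $x_\bk$ in any complex normed space,
\begin{equation}\label{eq:cubic}
\Big[\sum_\bk g_{k_1}\bar g_{k_2}g_{k_3}x_\bk\Big]^2\lesssim\sum_\bk\pi_\bk\|x_\bk\|^2 .
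\end{equation}
Every triple in $G_{\cA'}-G_\cA$ has an entry $k\notin\cD(K)$. Let
$\mu=\sum\pi_\bk\mu_\bk$, summed over the triples that occur. Then
\begin{equation}\label{eq:mass}
\mu(I_0)\lesssim\sum_\bk m_\bk^2\prod_{l\in\{k_1,k_2,k_3\}}c_l^2\lesssim K^{-2\eta},
\end{equation}
where the product runs over distinct values. Indeed, if $k_2\in\{k_1,k_3\}$, then
$m_\bk\lesssim K^{-\eps}$ by \eqref{eq:m}. Otherwise, fix the values of the entries
different from $k$. Then $k_4$ is an injective function of $k$, and $c_k\le1/K$.
Splitting at $|k_4|=K^{1/d}$ gives
$\sum_kc_k^2\jb{k_4}^{-2\eps}\lesssim K^{-1}+K^{-2\eta}$. The remaining sums are at most
$1$. Now (i) follows from \eqref{eq:hY}, \eqref{eq:cubic}, and \eqref{eq:mass}.

\emph{Continuity in time.} Let $W=e^{it\Lap}(G_{\cA'}-G_\cA)$. By Lemma \ref{lem:khin},
\eqref{eq:mu}, and \eqref{eq:cubic},
\[
\|W(t')-W(t)\|_{L^p(\Omega;H^{a_2})}\lesssim_p\mu([t,t'])^{1/2}.
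\]
We chain along nested partitions of $I_0$ into $2^n$ intervals of equal
$\mu$-measure. As $W(0)=0$, for $p>2$ we obtain
\[
\|W\|_{L^p(\Omega;C(I_0;H^{a_2}))}\lesssim_p\sum_{n\ge0}2^{n/p-n/2}\mu(I_0)^{1/2}
\lesssim K^{-\eta}.
\]
Write $G_N=\sum_{j\ge0}(G_{\cA_{j+1}}-G_{\cA_j})$ with $\cA_j=\cD(2^j)\cap\{|k|\le N\}$.
As $N$ varies, the $j$-th term runs through $O(2^{jd})$ different polynomials and is
eventually constant. The supremum over $N$ of its $C(I_0;H^{a_2})$ norm is therefore
$O(2^{jd/p-j\eta})$ in $L^p(\Omega)$. This is summable for large $p$, and dominated
convergence proves (ii).
\end{proof}

\section{Nonlinear estimates}\label{sec:nonlin}

The cubic term built from three linear parts was handled in the last section.
All other terms obey the following estimate.

\begin{proposition}\label{prop:quad}
Let $s_1,s_2,s_3\in\{a_1,a_2\}$, not all equal to $a_1$, and let $s_4=-a_2-\eps$. For
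each $i\in\{1,2,3\}$,
\[
\Big|\int_{I_0\times\R^d}u_1\bar u_2u_3\bar u_4\Big|\lesssim
\|u_i\|_{X^{s_i}}\|u_4\|_{X^{s_4}}\prod_{i'\le3,\ i'\ne i}\|u_{i'}\|_{Z^{s_{i'}}}.
\]
The integral is the limit of the integrals with all factors projected to
$[-N,N)^d$.
\end{proposition}

\begin{proof}
Normalize the four norms to $1$. The integral with all factors projected to
$[-64,64)^d$ is bounded by H\"older's inequality in $L^4_{t,x}$. It suffices to show
that the increment from $N/2$ to $N$ is $O(N^{-\eps})$. This increment is a sum of
$O(1)$ integrals with $u_r$ replaced by $P_{E_r}u_r$, where the cubes
$E_r\in\mathcal Q_N$ are not all contained in $[-N/2,N/2)^d$. We may assume that there
are $\xi_r\in E_r$ with $\xi_1-\xi_2+\xi_3-\xi_4=0$.

Two of the three splittings into pairs join each factor measured in $Z$ to a factor
measured in $X$. For such a pair, \eqref{eq:Z} gives
\begin{equation}\label{eq:ZX}
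\|P_Eu\,P_{E'}w\|_{L^2_{t,x}}\le
\frac{N^{2\eps}\,\|u\|_{Z^s}\|w\|_{X^{s'}}}{\nu(E,E')^{1/2}\jb E_s\jb{E'}_{s'}} .
\end{equation}

\textbf{Case 1.} All four cubes are outer. Since $\sum s_r\ge2a_1-\eps$,
Cauchy--Schwarz and \eqref{eq:ZX} bound the integral by
\[
CN^{4\eps+2-\sigma-\sum s_r}\le CN^{5\eps+\kappa/2-(\sigma-2+2S)}\le CN^{-\eps}.
\]

\textbf{Case 2.} Some cube is not outer. Then the points $\xi_r$ have $\ell^\infty$
diameter at least $N/5$. Points at distance at least $N/20$ lie in separated cubes.
By Lemma \ref{lem:pair}, one of the two splittings above consists of two separated
pairs. So the integral is at most
\[
N^{4\eps+1-\sigma}\prod_{r=1}^4\jb{E_r}_{s_r}^{-1}.
\]
If $S<0$, then $s_1,s_2,s_3<0<s_4$, and
\[
\prod_r\jb{E_r}_{s_r}\gtrsim N^{2a_1+a_2}=N^{3S+\kappa/2}\ge N^{1-\sigma+\kappa/2}.
\]
If $S\ge0$, we use that one of $\xi_1,\xi_2,\xi_3$ has $\ell^\infty$ norm at least $N/6$.
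This gives
\[
\prod_r\jb{E_r}_{s_r}\gtrsim N^{a_1}N^{-\kappa/2}N^{-a_2-\eps}\ge N^{-2\kappa}.
\]
In both situations the integral is $O(N^{-\eps})$.
\end{proof}

Let $I=[-T,T]\subset I_0$. For pairs $(F,v),(F',v'),(F'',v'')$, consider the real
trilinear map with value
\[
\Big(0,\ \cI_I\big[(F+v)\overline{(F'+v')}(F''+v'')-F\overline{F'}F''\big]\Big).
\]
Let $\cT$ be its symmetrization divided by $\theta^2=C_1T^\vartheta$. If the constant
$C_1$ is large, then
\begin{align}
\|\cT(U,U',W)\|_\bX&\le\|U\|_\bZ\|U'\|_\bZ\|W\|_\bX,\label{eq:T1}\\
\|\cT(U,U',W)\|_{\bY^+}&\le\|U\|_\bY\|U'\|_\bY\|W\|_\bY.\label{eq:T2}
\end{align}
Indeed, Propositions \ref{prop:lin}(iii) and \ref{prop:quad} give \eqref{eq:T1}, even with
$\eps$ more derivatives on the left. For \eqref{eq:T2} we may assume that each input has
spectrum in one unit cube. The output then meets $O(1)$ unit cubes, and Proposition
\ref{prop:lin}(i) applies.

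\section{Almost sure local well-posedness}\label{sec:lwp}

Theorem \ref{thm:main} will follow from the next statement.

\begin{proposition}\label{prop:main}
Let $p_0<\infty$ and let $T$ be small enough. Outside an event of probability at most
$T^{p_0}$, the equation
\[
\mathbf v^N=\theta(F_N,G_N)+\cT(\mathbf v^N,\mathbf v^N,\mathbf v^N)
\]
has, for every $N$, a solution with components in $\bigcap_aX^a$, and these solutions
converge in $\bZ$ as $N\to\infty$.
\end{proposition}

We work with formal power series $U=\sum_{\alpha\ne0}\zeta^\alpha U_\alpha$ in finitely many
real variables, with coefficients in $\bY$. For each of our norms we put
$\|U\|=\sum_\alpha\|U_\alpha\|$. Estimates \eqref{eq:T1} and \eqref{eq:T2} then hold for series.

Given a series $\Phi$, let $\cS(\Phi)$ be the unique series with $U=\Phi+\cT(U,U,U)$; it is
determined degree by degree. We have $\cS(\Phi)=\sum_{m\ge1}S_m(\Phi,\dots,\Phi)$, where
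the Picard terms $S_m$ are bounded symmetric $m$-linear maps on $\bY$. The spectrum of
$S_m(\phi_1,\dots,\phi_m)$ is contained in the set of sums $\pm\xi_1\pm\dots\pm\xi_m$ with
$\xi_i$ in the spectrum of $\phi_i$.

\begin{lemma}\label{lem:supp}
Let $R\ge1$. Suppose that $\phi_0$ has spectrum in $B(0,2R)$, and that each of
$\phi_1,\dots,\phi_n$ has spectrum in some ball of radius $2R$. If
$U=S_m(\phi_{i_1},\dots,\phi_{i_m})$ with $0\le i_r\le n$, then
$\|U\|_\bY\lesssim_n m^{n+d}R^{d/2}\|U\|_\bX$.
\end{lemma}

\begin{proof}
The spectrum of $U$ lies in $(2m+1)^n$ balls of radius $2mR$. Apply Cauchy--Schwarz.
\end{proof}

\begin{lemma}\label{lem:stab}
Let $A=4d/\eps+2$ and let $\Lambda$ be larger than a fixed constant. If
\[
\|U\|_\bZ\le\tfrac14,\qquad\|U\|_\bY\le\Lambda,\qquad
\|\Phi+\cT(U,U,U)-U\|_\bY\le\Lambda^{-A},
\]
then $\|\cS(\Phi)-U\|_\bZ\le\Lambda^{-1}$. The constant does not depend on the number of
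variables.
\end{lemma}

\begin{proof}
Let $e=\Phi+\cT(U,U,U)-U$ and $w=\cS(\Phi)-U$. Then
\[
w=3\cT(U,U,w)+e',\qquad e'=e+3\cT(U,w,w)+\cT(w,w,w).
\]
We sum the norms of $w$ and $e'$ only over $|\alpha|\le D$, so that they are finite. By
\eqref{eq:T1}, $\|w\|_\bX\le2\|e'\|_\bX$. We use this bound for frequencies below $R$, and
\eqref{eq:T2} for frequencies above $R$:
\[
\|w\|_\bY\le CR^{d/2}\|e'\|_\bY+3R^{-\eps}\Lambda^2\|w\|_\bY .
\]
The choice $R=\Lambda^{3/\eps}$ gives $\|w\|_\bY\le\Lambda^{A_0}\|e'\|_\bY$ with
$A_0=2d/\eps$. Let $y_D$ denote the left side. Our series have no constant term, so
$y_0=0$ and
\[
y_D\le\Lambda^{A_0}\big(\Lambda^{-A}+3\Lambda y_{D-1}^2+y_{D-1}^3\big).
\]
Since $A=2A_0+2$, induction gives $y_D\le2\Lambda^{A_0-A}\le2\Lambda^{-2}$ for all $D$.
Proposition \ref{prop:lin}(i) finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
\emph{Parameters.} Put $C_0=(2d+1)/\eps$. Choose $B\ge2$, and then an integer $n$, with
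\begin{equation}\label{eq:Bn}
B\eta/2\ge2d+2+dC_0(A+1),\qquad n\eta/4\ge BdC_0(A+2).
\end{equation}
A large exponent $p$ is chosen next, and $T$ is chosen last. By Proposition
\ref{prop:data}(i), there is $K_0\approx\theta^{-1}$ such that, under the hypotheses
stated there,
\begin{equation}\label{eq:small}
[\theta\Xi(\cA')-\theta\Xi(\cA)]_{\bY^+}\le K_0^{-1}K^{-\eta}.
\end{equation}
For $j\ge0$ define
\begin{gather*}
K_j=K_0^{B^j},\qquad R_j=K_j^{C_0},\qquad\Lambda_j=R_j^d,\qquad
r_j=K_j^{-\eta/2},\qquad\delta_j=K_j^{-\eta/4},\\
\lambda_j=1+2^{-j},\qquad\rho_j=\tfrac14-2^{-j-3}.
\end{gather*}
We take $T$ so small that each factor of the form $C2^{Cj}$ below, with $C$ depending on
the parameters chosen before $T$, is at most $K_j^{\eta/8}$.

\emph{Blocks and directions.} Fix $N$. Let $\cA_0=\emptyset$, and let
$\cA_j=\cD(K_j)\cap\{|k|\le N\}$ for $j\ge1$. Put
\[
\Xi_j=\theta P_{\le R_j}\Xi(\cA_j),\qquad\Delta_j=\Xi_{j+1}-\Xi_j .
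\]
At stage $j$, the variables $g_k$ with $k\in\cA_j$ are called \emph{old}, and those with
$k\in\cA_{j+1}\setminus\cA_j$ are called \emph{new}. There are at most $K_j^{4d}$ functions
$\chi_\gamma$ of degree at most $3$ in the old variables.

Expand $\Delta_j=\sum_\beta\chi_\beta\Delta_{j,\beta}$ in the new variables, so that each
$\Delta_{j,\beta}$ is a polynomial in the old ones. Split $\Delta_{j,\beta}$ into the pieces
$P_{\le R_j}\Delta_{j,\beta}$ and $P_k\Delta_{j,\beta}$, $|k|>R_j$. Let $\cH_j$ consist of $0$
and of all nonzero pieces, each divided by its $[\,\cdot\,]_\bY$ norm. Every element of
$\cH_j$ is a polynomial in the old variables with spectrum in a ball of radius $2R_j$.
Moreover $\#\cH_j\lesssim K_{j+1}^{4d}R_{j+1}^d$.

Let $x_\beta$ be the sum of the $[\,\cdot\,]_\bY$ norms of the pieces of $\Delta_{j,\beta}$.
The low frequency pieces come from $\theta\Xi(\cA_{j+1})-\theta\Xi(\cA_j)$, and the others
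come from $\theta\Xi(\cA_{j+1})$. Using \eqref{eq:small}, and Cauchy--Schwarz in the old
multi-indices for the high frequency pieces, we get
\begin{equation}\label{eq:xb}
\Big(\sum_\beta x_\beta^2\Big)^{1/2}\le K_j^{-\eta}
+K_j^{2d}R_j^{-\eps}[\theta\Xi(\cA_{j+1})]_{\bY^+}\le2K_j^{-\eta}.
\end{equation}

\emph{The induction.} Consider the following property of the old variables:
\begin{equation}\tag{$\mathrm P_j$}
\Big\|\cS\Big(\lambda_j\zeta_0\Xi_j+r_j\sum_{i=1}^n\zeta_iH_i\Big)\Big\|_\bZ\le\rho_j
\qquad\text{for all }H_1,\dots,H_n\in\cH_j .
\end{equation}
For $j=0$ we have $\Xi_0=0$ and $\|H_i\|_\bY\le1$, and $nr_0$ is as small as we wish. So
$(\mathrm P_0)$ follows from Lemma \ref{lem:stab} with $U=0$.

Now condition on the old variables at stage $j$. Assume $(\mathrm P_j)$, and assume
\begin{equation}\label{eq:good}
|\chi_\gamma|\le K_j\quad\text{for all $\chi_\gamma$ of degree at most $3$ in the old
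variables}.
\end{equation}
We prove $(\mathrm P_{j+1})$ with high conditional probability.

\textbf{Step 1: derivatives at $\Xi_j$.} Let $\lambda'=(\lambda_j+\lambda_{j+1})/2$. Both
$\lambda'/\lambda_j$ and $\lambda_{j+1}/\lambda'$ are at most $1-2^{-j-3}$. For
$H_1,\dots,H_n\in\cH_j$ put
\[
\Phi=\lambda'\zeta_0\Xi_j+\frac{r_j}2\sum_{i=1}^n\zeta_iH_i .
\]
By $(\mathrm P_j)$ and Lemma \ref{lem:supp}, we have $\|\cS(\Phi)\|_\bZ\le\rho_j$ and
\begin{equation}\label{eq:Ybound}
\|\cS(\Phi)\|_\bY\le CR_j^{d/2}\sup_{m\ge1}m^{n+d}(1-2^{-j-3})^m\le\Lambda_j .
\end{equation}
Let $h_1,\dots,h_n$ be arbitrary elements of $\bY$ of norm at most $\Lambda_j^{-A-1}$.
Lemma \ref{lem:stab}, applied with $U=\cS(\Phi)$, gives
\begin{equation}\label{eq:joint}
\Big\|\cS\Big(\Phi+\sum_{i=1}^n\zeta_{n+i}h_i\Big)\Big\|_\bZ\le1 .
\end{equation}
Let $\|\cdot\|_*$ be the norm on $\bY$ whose unit ball is the convex hull of
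$\pm\frac{r_j}2\cH_j$ and $\{\|h\|_\bY\le\Lambda_j^{-A-1}\}$. Define
\[
D_{m,l}[y_1,\dots,y_l]=\binom{m+l}l S_{m+l}(\Xi_j,\dots,\Xi_j,y_1,\dots,y_l).
\]
Suppose that $1\le l\le n$ and that each $y_i$ is one of the generators of this convex
hull. Then $\pm\,l!\,\lambda'^mD_{m,l}[y_1,\dots,y_l]$ is a coefficient of a series of the
form \eqref{eq:joint}. By multilinearity and convexity, for all $y_i\in\bY$,
\begin{equation}\label{eq:D}
\|D_{m,l}[y_1,\dots,y_l]\|_\bZ\le\lambda'^{-m}\prod_{i=1}^l\|y_i\|_*,
\qquad m\ge0,\ 1\le l\le n .
\end{equation}

\textbf{Step 2: averaging over the new block.} Fix $H_1,\dots,H_n\in\cH_{j+1}$ and put
\[
V_0=\lambda_{j+1}\Delta_j,\qquad V_i=r_{j+1}H_i\ \ (1\le i\le n),\qquad
V=\sum_{i=0}^n\zeta_iV_i .
\]
The $V_i$ are polynomials of degree at most $3$ in the new variables. Let
$[\,\cdot\,]_*$ be the $\ell^2$ sum of the $\|\cdot\|_*$ norms of their coefficients. Since
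$\|\Delta_{j,\beta}\|_*\le2x_\beta/r_j$, \eqref{eq:xb} gives $[V_0]_*\le8K_j^{-\eta/2}$. For
$i\ge1$ we use $[H_i]_\bY\le1$, \eqref{eq:good}, Cauchy--Schwarz, and \eqref{eq:Bn}:
\[
[V_i]_*\le r_{j+1}\,K_j^{2d+1}\,\Lambda_j^{A+1}\le K_j^{-1}.
\]
For $1\le l\le n$ let
\[
\Gamma_l=\sum_{m\ge0}(m+n)^{n+d}\lambda_{j+1}^m\sum_{0\le i_1,\dots,i_l\le n}
\|D_{m,l}[V_{i_1},\dots,V_{i_l}]\|_\bZ .
\]
By Lemma \ref{lem:khin} and \eqref{eq:D}, the conditional $L^p$ norm of $\Gamma_l$ is at most
\[
CK_j^{-l\eta/2}\sum_{m\ge0}(m+n)^{n+d}(1-2^{-j-3})^m\le K_j^{\eta/8}\delta_j^{2l}.
\]
So, outside an event of conditional probability at most $nK_j^{-p\eta/8}$,
\begin{equation}\label{eq:Gamma}
\Gamma_l\le\delta_j^l\qquad\text{for }1\le l\le n .
\end{equation}

\textbf{Step 3: correcting the Taylor polynomial.} Assume \eqref{eq:Gamma}. Let $w_l$ be the
coefficient of $\tau^l$ in $\cS(\lambda_{j+1}\zeta_0\Xi_j+\tau V)$. Thus
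$w_0=\cS(\lambda_{j+1}\zeta_0\Xi_j)$, and for $l\ge1$
\[
w_l=\sum_{m\ge0}(\lambda_{j+1}\zeta_0)^mD_{m,l}[V,\dots,V].
\]
We have $\|w_0\|_\bZ\le\rho_j$, and $\|w_l\|_\bZ\le\delta_j^l$ for $1\le l\le n$. Both $\Xi_j$ and
$V_0$ have spectrum in $B(0,2R_{j+1})$, and each other $V_i$ has spectrum in a ball of
that radius. The proof of Lemma \ref{lem:supp}, together with \eqref{eq:Gamma} and
\eqref{eq:Ybound}, therefore gives
\[
\|w_l\|_\bY\le CR_{j+1}^{d/2}\delta_j^l\qquad\text{for }0\le l\le n .
\]
Put $U=\sum_{l=0}^nw_l$ and
\[
\Phi'=\lambda_{j+1}\zeta_0\Xi_j+V=\lambda_{j+1}\zeta_0\Xi_{j+1}+r_{j+1}\sum_{i=1}^n\zeta_iH_i .
\]
Then $\|U\|_\bZ\le\rho_j+2\delta_j\le\frac14$ and $\|U\|_\bY\le\Lambda_{j+1}$. Comparing powers
of $\tau$ shows that
\[
\Phi'+\cT(U,U,U)-U=\sum_{\substack{l_1,l_2,l_3\le n\\ l_1+l_2+l_3>n}}
\cT(w_{l_1},w_{l_2},w_{l_3}).
\]
By \eqref{eq:T2} and \eqref{eq:Bn}, this has $\bY$ norm at most
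$\Lambda_{j+1}^2\delta_j^n\le\Lambda_{j+1}^{-A}$. Lemma \ref{lem:stab} now gives
\begin{equation}\label{eq:inc}
\|\cS(\Phi')-w_0\|_\bZ\le2\delta_j+\Lambda_{j+1}^{-1}\le3\delta_j\le\rho_{j+1}-\rho_j .
\end{equation}
This is the bound required in $(\mathrm P_{j+1})$ for the chosen $H_1,\dots,H_n$.

\emph{The exceptional event.} Stage $j$ depends on $N$ only through $\cA_{j+2}$, which
takes $O(K_{j+2}^d)$ values. So the number of choices of this set and of
$H_1,\dots,H_n\in\cH_{j+1}$ is at most $K_j^{C_2}$, with $C_2$ independent of $p$. By Markov's
inequality, \eqref{eq:good} holds for all $N$ outside an event of probability
$O_p(K_j^{4d-p})$. The probability that the induction fails for some $j$ and $N$ is thus
at most
\[
\sum_{j\ge0}\big(nK_j^{C_2-p\eta/8}+C_pK_j^{4d-p}\big).
\]
Since $K_0\approx T^{-\vartheta/2}$, this is at most $T^{p_0}$ for large $p$ and small $T$.

\emph{Conclusion.} Outside that event, $(\mathrm P_j)$ shows that
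$\mathbf v_j^N=\sum_mS_m(\Xi_j,\dots,\Xi_j)$ converges absolutely in $\bZ$. By
\eqref{eq:T1}, it solves $\mathbf v=\Xi_j+\cT(\mathbf v,\mathbf v,\mathbf v)$. Its $m$-th
term has norm at most $\lambda_j^{-m}$ and spectrum in $B(0,2mR_j)$. Hence its components
lie in every $X^a$.

For fixed $N$ and large $j$ we have $\Xi_j=\theta(F_N,G_N)$. We define $\mathbf v^N$ as the
common value of $\mathbf v_j^N$ for such $j$, so that
\[
\mathbf v^N=\sum_{j\ge0}(\mathbf v_{j+1}^N-\mathbf v_j^N).
\]
Evaluating \eqref{eq:inc} at $\zeta=(\lambda_{j+1}^{-1},0,\dots,0)$ bounds the $j$-th term by
$3\delta_j$ in $\bZ$, uniformly in $N$. For fixed $j$, this term does not depend on $N$ once
$N$ is large. By dominated convergence, $\mathbf v^N$ converges in $\bZ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We work outside the exceptional events of Propositions \ref{prop:data} and
\ref{prop:main}. Write $\mathbf v^N=\theta(F_N,v_N)$. Then
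\[
v_N=G_N+\cI_I\big(|F_N+v_N|^2(F_N+v_N)-|F_N|^2F_N\big).
\]
Since $F_N+v_N\in L^4_tH^a_x$ for all $a$, this equation shows that $F_N+v_N$ lies in
$C_tH^\infty_x$ and equals $u_N$ on $I$.

We know that $F_N\to F=e^{-it\Lap}f^\omega$ in $Z^{a_1}$, that $v_N$ has a limit $v$ in
$Z^{a_2}$, and that $G_N$ has a limit $G$ in $C(I_0;H^{a_2})$. By Propositions
\ref{prop:lin}(iii) and \ref{prop:quad}, $v_N\to v$ also in $C(I_0;H^{a_2})$, and on $I$
\begin{equation}\label{eq:v}
v=G+\cI_I\big(|F+v|^2(F+v)-|F|^2F\big).
\end{equation}
Here the bracket stands for the seven monomials that contain $v$, each defined by
Proposition \ref{prop:quad}. In particular $u_N\to u=F+v$ in $C(I;H^S)$. Consequently
$\pm|u_N|^2u_N=(i\partial_t-\Lap)u_N$ converges to $(i\partial_t-\Lap)u$ in distributions.

For uniqueness, let $v'\in Z^{a_2}$ also satisfy \eqref{eq:v} on $I$. Suppose that $v=v'$ on
$[0,t_0]$, and let $J\subset I$ be an interval with left endpoint $t_0$. Subtracting the two
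equations and using Propositions \ref{prop:lin}(iii) and \ref{prop:quad}, we get
\[
\|1_J(v-v')\|_{X^{a_2}}\lesssim|J|^\vartheta
\big(\|F\|_{Z^{a_1}}+\|v\|_{Z^{a_2}}+\|v'\|_{Z^{a_2}}\big)^2\|1_J(v-v')\|_{X^{a_2}} .
\]
So $v=v'$ on $J$ if $|J|$ is below a number that does not depend on $t_0$. We iterate, and
treat negative times in the same way.

The probability bound is that of Proposition \ref{prop:main}. Taking $T\to0$ along a
sequence gives the almost sure statement.
\end{proof}

\section{Optimality of the range}\label{sec:sharp}

The norm $\|\phi\|_\cM=\sum_k\|P_k\phi\|_{L^2}$ controls the $L^2$ and $L^\infty$ norms. It is
preserved by $e^{-it\Lap}$, and it satisfies
$\|\phi_1\bar\phi_2\phi_3\|_\cM\lesssim\prod\|\phi_i\|_\cM$. By the contraction principle, if
$\|f_N^\omega\|_\cM\le\Lambda$ and $t\Lambda^2$ is small, then $u_N$ exists on $[0,t]$ and
\begin{equation}\label{eq:picard}
\|u_N(t)-F_N(t)-G_N(t)\|_\cM\lesssim t^2\Lambda^5 .
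\end{equation}
For a datum $h$, write $G[h]=\cI_{I_0}(|e^{-it\Lap}h|^2e^{-it\Lap}h)$. If $\hat\varphi$ is
real, then
\begin{equation}\label{eq:form}
\jb{G[h](t),e^{-it\Lap}\varphi}=\mp i\int_0^t\!\!\iiint e^{-is\Theta}\,
\hat h(y_1)\overline{\hat h(y_2)}\hat h(y_3)\hat\varphi(y_4)\,dy_1\,dy_2\,dy_3\,ds,
\end{equation}
where $y_4=y_1-y_2+y_3$ and $\Theta=\Lap(y_1)-\Lap(y_2)+\Lap(y_3)-\Lap(y_4)$.

We have $\widehat{f^\omega}=\cG\hat f$, with $\cG(\xi)=\sum_kg_k\psi(\xi-k)$. Uniformly in $\xi$,
\[
\mathbb E|\cG(\xi)|^2\approx1,\qquad\mathbb E|\cG(\xi)|^4\lesssim1,\qquad
\mathbb E\sup_{B(\xi,1)}|\nabla\cG|\lesssim1 .
\]
By the Paley--Zygmund and Markov inequalities, there are $c,\rho\in(0,1)$ such that the
event
\begin{equation}\label{eq:fav}
c\le|\cG(\xi)|\le c^{-1},\qquad\sup_{B(\xi,\rho)}|\cG-\cG(\xi)|\le|\cG(\xi)|/100
\end{equation}
has probability at least $c$ for every $\xi$. These events are independent for points that
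are far enough apart.

Fix $\phi\ne0$ with $0\le\hat\phi\in C_c^\infty(B(0,\rho))$. Fix $\varphi$ with
$0\le\hat\varphi\in C_c^\infty$ and $\hat\varphi=1$ on $B(0,3)$. Write
$\phi_\xi=e^{2\pi ix\cdot\xi}\phi$, and define $\varphi_\xi$ in the same way.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $M_1$ be large and $M_{j+1}=\exp(\exp M_j)$. In both parts we take
\[
f=\sum_j\alpha_j\sum_{\xi\in\Sigma_j}\phi_\xi ,
\]
where $\alpha_j\le M_j^C$, and $\Sigma_j$ consists of at most three points. Their norms and
mutual distances are comparable to $M_j$, and their norms are at most $2M_j$. By the
second Borel--Cantelli lemma, almost surely there are infinitely many $j$ for which
\eqref{eq:fav} holds at every $\xi\in\Sigma_j$. Fix a large such $j$, drop the index, and take
$N=3M$.

Then $f_N^\omega=h_{\rm lo}+h$, where $h$ comes from the $j$-th term and $h_{\rm lo}$ from the
earlier ones. We have $\|h\|_\cM\lesssim\alpha$. Almost surely
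$|g_k|\lesssim_\omega\jb k$, so $\|h_{\rm lo}\|_\cM\le\log M$ for large $j$.

(i) Fix $\xi_1$ with $|\xi_1|=M$, and a small constant $\eps_0$. For $|\xi_3|=\eps_0M$,
\[
\Lap(\xi_1)-\Lap(\xi_1+\xi_3)+\Lap(\xi_3)=-\nabla\Lap(\xi_1)\cdot\xi_3+O(\eps_0^2M^\sigma).
\]
By \eqref{eq:symbol}, this takes both signs on the sphere, so it vanishes at some $\xi_3$.
Put $\xi_2=\xi_1+\xi_3$ and
\[
\Sigma=\{\xi_1,\xi_2,\xi_3\},\qquad\alpha=M^{(\sigma-1)/3}\log M,\qquad
t=M^{1-\sigma}/\log M .
\]
Then $f\in H^S$ for all $S<\frac{1-\sigma}3$.

In \eqref{eq:form}, the point $y_4$ is bounded only when $(y_1,y_2,y_3)$ is within $O(\rho)$
of $(\xi_1,\xi_2,\xi_3)$ or of $(\xi_3,\xi_2,\xi_1)$. There $|\Theta|\lesssim M^{\sigma-1}$, so
$s\Theta=o(1)$. By \eqref{eq:fav}, the argument of the integrand stays within $\frac1{10}$ of a
fixed value. Hence
\[
|\jb{G[h](t),e^{-it\Lap}\varphi}|\gtrsim t\alpha^3=(\log M)^2 .
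\]
The terms of $G_N(t)$ that contain $h_{\rm lo}$ are $O(t\alpha^2\log M)=o(1)$ in $\cM$. The
error in \eqref{eq:picard} is $O(t^2\alpha^5)=o(1)$. The linear part is orthogonal to
$e^{-it\Lap}\varphi$. Finally, replacing $e^{-it\Lap}\varphi$ by $\varphi$ changes the pairing
with $u_N(t)$ by $O(t\alpha)=o(1)$. Therefore $|\jb{u_N(t),\varphi}|\gtrsim(\log M)^2$.

(ii) Take $\Sigma=\{\xi\}$ with $|\xi|=M$, and
\[
\alpha=M^{-S}/\log M,\qquad t=M^{2S}(\log M)^{-9}.
\]
Then $f\in H^S$. As $S\le0$, we may use \eqref{eq:picard} with $\Lambda=CM^{-S}\log M$.

Apply \eqref{eq:form} with $\varphi_\xi$ in place of $\varphi$. All $y_i$ are within $O(1)$ of
$\xi$, so Taylor's formula gives $|\Theta|\lesssim M^{\sigma-2}$. Since $2S\le2-\sigma$, we again
have $s\Theta=o(1)$. Hence
\[
|\jb{G[h](t),e^{-it\Lap}\varphi_\xi}|\gtrsim t\alpha^3=M^{-S}(\log M)^{-12}.
\]
The error in \eqref{eq:picard} is $O(M^{-S}(\log M)^{-13})$.

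Consider a term of $G_N$ that contains $h_{\rm lo}$. We pair that factor with the test wave
and apply Lemma \ref{lem:bil} to each of its unit cube pieces. The other two factors are
placed in $L^2([0,t]\times\R^d)$. The contribution is at most
\[
CM^{(1-\sigma)/2}\|h_{\rm lo}\|_\cM\,t^{1/2}\Lambda^2\lesssim M^{-S-1/2}(\log M)^3,
\]
which is also negligible. Since $\varphi_\xi$ has spectrum within $O(1)$ of $\xi$, we conclude
that
\[
\|u_N(t)-F_N(t)\|_{H^{S+\kappa}}\gtrsim M^\kappa(\log M)^{-12}\longrightarrow\infty
\]
for every $\kappa>0$.
\end{proof}

\end{document}
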